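\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{\bf Price formation for any number of goods: global existence, uniqueness and the large market limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the Lasry--Lions model of price formation to an arbitrary number of goods. The price becomes a vector which positions a system of polyhedral free boundaries. We prove global existence and uniqueness, and show that the solution is the almost sure limit of a market of finitely many traders.
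\end{abstract}

\section{Introduction}

The subject of this paper is the following system, in which $i=1,\dots,n$ and $n\ge2$:
$$
\left\{
\begin{array}{l}
\partial_t\rho_i-\cL\rho_i=\sum_{j\ne i}(\mu_{ji}-\mu_{ij})\quad\hbox{in }\R^n\times(0,\infty);\\[4pt]
\rho_i=0\hbox{ where }d_i(v-p(t))\le0;\\[4pt]
\mu_{ij}\ge0\hbox{ is carried by the face }d_i(v-p(t))=\ell_{ij}(v-p(t))=0;\\[4pt]
\int\rho_i(v,t)\,dv=m_i,\qquad \rho_i(v,0)=\rho_i^I(v).
\end{array}\right.\leqno({\rm P})
$$
Here $\cL=\frac12\sum A_{kl}\partial_k\partial_l$ with a constant positive definite matrix $A$, and
$$
\ell_{ij}(y)=a_{ij}+y_i-y_j,\qquad d_i(y)=\min_{j\ne i}\ell_{ij}(y).
$$
The unknowns are the densities $\rho_i$, the fluxes $\mu_{ij}$ and the price vector $p(t)$. All price vectors are normalized by $\sum_ip_i=0$.

Each agent holds one of $n$ goods and has a diffusing vector $v$ of valuations. A holder of good $i$ switches to good $j$ as soon as the gain $(v_j-p_j)-(v_i-p_i)$ reaches the transaction cost $a_{ij}$. Prices must move so that the demand for each good stays equal to its supply $m_i$. We call $\{d_i(v-p)>0\}$ the \emph{cell} of good $i$, and $d_i(v-p)$ the \emph{depth}. A direct trade is assumed to be cheaper than an indirect one: $a_{ii}=0$ and, for some $\kappa\in(0,1]$,
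\begin{equation}\label{costs}
a_{ij}\ge\kappa,\qquad a_{ij}+a_{jk}\ge a_{ik}+\kappa\qquad(i\ne j\ne k).
\end{equation}
This gives $\ell_{jk}\ge\kappa-\ell_{ij}+\ell_{ik}$, and hence
\begin{equation}\label{landing}
d_j\ge\kappa-\ell_{ij}+\min(d_i,0).
\end{equation}
In particular, every trade lands the agent at depth at least $\kappa$ in the new cell.

The case $n=2$, one good against money, is the model of Lasry and Lions \cite{LL}. To see this, take $A=I$, $a_{12}=a_{21}=a/2$ and $P=p_1-p_2$. Holders of money bid $v_1-v_2-a/2$, and holders of the good ask $v_1-v_2+a/2$. The density $f$ of bids minus asks then solves
$$
f_t-f_{xx}=\lambda(t)\,[\delta_{P(t)-a}-\delta_{P(t)+a}],\qquad f(P(t),t)=0,\qquad\lambda=-f_x(P(t),t).
$$
Local existence for this equation was obtained in \cite{MMPW}, and solutions near equilibrium were studied in \cite{GG}. Chayes, Gonz\'alez, Gualdani and Kim \cite{CGGK} proved global existence and uniqueness on an interval, with a modification near the endpoints. They also suggested that existence could be reached through a stochastic particle system. Caffarelli, Markowich and Pietschmann \cite{CMP} then found that a sum of translates of $f^\pm$ solves the heat equation. This settles the problem on the line, and it underlies the treatment of the Neumann problem in \cite{CMW} and the kinetic derivation in \cite{BCMW}.

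All of these works concern a single price. To our knowledge, (P) has been neither formulated nor solved before for $n\ge3$. In that case the free boundaries have edges, trades run around cycles of goods, and the transformation of \cite{CMP} has no evident counterpart. Individual demand is not even monotone in the price. For example, let $n=3$ and $a_{ij}=1$ for $i\neq j$, and let a holder of good $2$ have valuations which follow the polygon
$$
(0,0,0)\to(0.95,0,0)\to(0,0.5,1.2)\to(1.2,0,0.5).
$$
At equal prices this agent ends up with good $1$. If good $1$ is cheaper by $0.1$ throughout, the agent ends up with good $3$.

We work with initial data that vanish linearly at the free boundary and have exponential tails:
\begin{enumerate}
\item[(i)] $\rho_i^I(v)=\min\{d_i(v-p_I)^+,1\}\,e^{-U_i(v)}$ for a price vector $p_I$ and Lipschitz functions $U_i$.
\item[(ii)] There is a convex Lipschitz function $U$, for instance $U=|v|$, such that $\omega:=e^{-U}$ is integrable and each $U_i-U$ is bounded.
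\item[(iii)] The masses $m_i:=\int\rho_i^I$ add up to $1$.
\end{enumerate}

Since no smoothness of $p$ is assumed, we read (P) as the forward equation of a single agent. Let the initial good and valuation $(S_0,V_0)$ have law $(\rho_i^I)$. Let $V_t=V_0+B_t$, where $B$ is an independent Brownian motion with generator $\cL$. Given a continuous path $p$ with $p(0)=p_I$, the holding $S^p_t$ stays at $i$ until $d_i(V-p)$ vanishes. It then jumps to the smallest $j\ne i$ with $\ell_{ij}(V-p)=0$. (For two goods this is the relay of hysteresis theory \cite{Vis}.) By \eqref{landing}, the expected number of trades in bounded time is finite.

Let $\rho_i(\cdot,t)$ be the density of $V_t$ on $\{S_t^p=i\}$, and let $\mu_{ij}$ be the expected counting measure of the trades $i\to j$. By It\^o's formula these satisfy all of (P), except possibly the mass constraint. Accordingly, a \emph{solution} is a continuous path $p$ with $p(0)=p_I$ such that
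$$
\PP(S^p_t=i)=m_i\qquad\hbox{for all }i\hbox{ and }t.
$$
Equivalently, the measures $\lambda_{ij}(dt)=\mu_{ij}(\R^n\times dt)$ obey Kirchhoff's law:
\begin{equation}\label{kirchhoff}
\sum_{j}\lambda_{ij}=\sum_j\lambda_{ji}\qquad\hbox{for every }i.
\end{equation}

The corresponding \emph{finite market} has no auctioneer. Take $N$ independent copies $(S_0^k,V^k)$ of $(S_0,V)$. A \emph{cycle} is a cyclically ordered group of agents holding distinct goods, in which each agent would take the good of the next. Its \emph{surplus} is the sum of the members' net gains $V_j^k-V_i^k-a_{ij}$. A cycle carries out its exchange as soon as its surplus reaches zero, with ties resolved in a fixed order. This defines holdings $S^{k,N}_t$. Let
$$
\Gamma^N(t)=\{q:\ d_{S_t^{k,N}}(V_t^k-q)\ge0\ \hbox{ for all }k\le N\}
$$
be the set of prices which support the allocation. It is never empty (see Section 3).

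Our main result is the following.

\begin{theorem}\label{main}{\rm[Global well-posedness for any number of goods]}
Let $n\ge2$, and assume \eqref{costs} and {\rm(i)--(iii)}.

\medskip\noindent
{\rm(A)} Problem {\rm(P)} has exactly one solution $p$ on $[0,\infty)$.

\medskip\noindent
{\rm(B)} Almost surely, for every $T<\infty$,
$$
\sup_{t\le T}\ \sup_{q\in\Gamma^N(t)}|q-p(t)|\to0\qquad\hbox{as }N\to\infty.
$$
For fixed $k$ and $t$, almost surely $S_t^{k,N}$ is eventually equal to the holding $S^p_t$ computed from $(S_0^k,V^k)$.

\medskip\noindent
{\rm(C)} As $t\to\infty$, $p(t)/\sqrt t$ converges to the unique price vector $\pi$ for which $\PP(\arg\max_j(B_1-\pi)_j=i)=m_i$ for all $i$.
\end{theorem}

Uniqueness holds among all continuous prices. It rests on an identity (Lemma \ref{identity}) which replaces the missing comparison principle. The identity is an averaged form of Tanaka's inequality for reflected paths \cite{Tan}. Existence comes from the finite market, along the route proposed in \cite{CGGK}. As in that paper, the obstacle is a \emph{puddle}, a time at which the price has more than one limit, and we borrow from there the idea of using the slowness of diffusion across the gap. Part (C) extends the $\sqrt t$ law of \cite{CMP}. We do not prove that $p$ is smooth for $n\ge3$, and we do not treat bounded domains.

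\section{Short times}

The aim of this section is the following result.

\begin{theorem}\label{short}
Let $p,q$ be solutions on $[0,T_*]$ which agree on $[0,t_0]$, where $0\le t_0<T_*$. Then they agree on $[0,t_0+T]$ for some $T>0$.
\end{theorem}

The proof is divided into several lemmas, and three elementary facts are used throughout.
\begin{itemize}
\item The function $d_i$ is concave and $\sqrt2$-Lipschitz, and $d_i(y+ze_i)=d_i(y)+z$.
\item We have $\omega(v+z)\le e^{C|z|}\omega(v)$. Hence the density of $V_t$ is at most $C\omega$ on bounded time intervals. Also, the supremum of $\omega$ over one coordinate is integrable in the others.
\item The \emph{tube estimate}: $B$ stays within a given distance of a continuous path starting at $0$ with positive probability, uniformly over compact families of paths.
\end{itemize}

\begin{lemma}\label{generic}
Fix a continuous path $p$ and a time $t$. Almost surely there is no trade at time $t$. Moreover, at every trade $i\to j$, the function $\ell_{ij}(V-p)$ is the only one among the $\ell_{ik}(V-p)$, $k\ne i$, which vanishes, and it takes negative values immediately afterwards.
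\end{lemma}

\begin{proof}
Each trade is the first one after some rational time $s\ge0$. So fix $s$ and $i$, let $V_s$ lie in the cell of $i$, and let $\tau_j$ be the first zero of $\ell_{ij}(V-p)$ after $s$. Freeze the increments of $V$ after $s$, and all coordinates of $V_s$ except the $j$th. Then the $\tau_k$ with $k\ne j$ are frozen, while $\tau_j$, where finite, is strictly decreasing in the free coordinate. Thus $\tau_j$ equals $t$ or some finite $\tau_k$ for only finitely many values of that coordinate. It fails to be a crossing time only at its countably many jumps. Since $V_s$ has a density, the lemma follows.
\end{proof}

\begin{lemma}\label{volume}
For a solution $p$ and $t_0>0$, the expected number of trades in $(t_0-s,t_0]$ is $O(\sqrt s)$ as $s\to0$.
\end{lemma}

\begin{proof}
Call the edge $k\to l$ \emph{rising} at time $t$ if $(p_l-p_k)(t)\ge(p_l-p_k)(t_0-s)$. Every cycle of goods contains a rising edge. By \eqref{kirchhoff}, the densities of the $\lambda_{kl}$ with respect to their sum decompose, at almost every time, into flows around cycles of length at most $n$. So it suffices to count trades along rising edges.

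If an agent's first trade in the interval is along a rising edge $k\to l$, then the difference of the $l$th and $k$th valuations has crossed the fixed level $a_{kl}+(p_l-p_k)(t_0-s)$ during the interval. This has probability $O(\sqrt s)$. By \eqref{landing} and the continuity of $p$, each later trade requires $V$ to move by a fixed distance. Later trades therefore contribute $O(e^{-c/s})$.
\end{proof}

The next lemma plays the part of Hopf's lemma for a boundary whose motion is merely continuous.

\begin{lemma}\label{hopf}
Let $p$ be a solution on $[0,T_*]$ and $0\le t_0<T_*$. Write $\rho_i=\rho_i(\cdot,t_0)$ and $d=d_i(v-p(t_0))$. There are $r\in(0,\kappa/100)$ and $c,C>0$ such that, for every $i$:
\begin{itemize}
\item[(a)] $\rho_i\le C\omega$ everywhere, $\rho_i\ge c\omega$ on $\{d\ge r/8\}$, and $|\nabla\rho_i|\le C\omega$ on $\{r/2\le d\le4r\}$;
\item[(b)] $\rho_i(v-ze_j)\ge c\rho_i(v)$ for all $v$, all $j\ne i$ and $0\le z\le r$;
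\item[(c)] $\rho_i$ is continuous on $\{d\le 4r\}$, and $\partial_i\rho_i\ge\rho_i$ on $\{0<d\le4r\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t_0=0$ this follows from (i) and (ii), with derivatives understood almost everywhere. Let $t_0>0$.

\smallskip
\emph{Step 1: estimates near the boundary.} Given $(v,t)$ with $t\le T_*$, put $Y_\sigma=v+B_\sigma$ and $D_\sigma=d_i(Y_\sigma-p(t-\sigma))$. By time reversal, a version of the density is
$$
\rho_i(v,t)=\sum_k\E\big[\rho_k^I(Y_t);\ \hbox{the path }s\mapsto Y_{t-s},\hbox{ started with good }k,\hbox{ ends with good }i\big].
$$
Let $g=c_0\min\{d_i(\cdot-p_I)^+,1\}\,\omega$, with $c_0>0$ so small that $g\le\rho_i^I/2$. Set
$$
\varphi(v,t)=\E\big[g(Y_t);\ D_\sigma>0\hbox{ for all }\sigma\le t\big],\qquad \hat\rho=\rho_i-\varphi .
$$
Then $\varphi\le\hat\rho\le\rho_i\le C\omega$, and all three functions vanish outside the cell. The tube estimate gives $\varphi\ge c_l\,\omega$ at depth at least $l$, for every $l>0$.

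Nobody enters a cell at depth less than $\kappa$. Hence each $f\in\{\rho_i,\varphi,\hat\rho\}$ satisfies
\begin{equation}\label{mean}
f(v,t)=\E f(Y_\zeta,t-\zeta)
\end{equation}
for every stopping time $\zeta\le t$ before which $0<D_\sigma<\kappa$. Thus $f$ solves $f_t=\cL f$ at depths in $(0,\kappa)$. Since $p$ is uniformly continuous and the initial data are Lipschitz, interior estimates up to $t=0$ give $|\nabla f|\le C_l\,\omega$ at depths in $[l,3\kappa/4]$. This proves (a) for any small $r$.

Now let $\zeta$ be the minimum of $t$ and the exit time of $D$ from $(0,\kappa/2)$. Let $|\xi|\le\kappa/8$ and $\xi_j\le\xi_i$ for all $j$, so that translation by $\xi$ does not decrease depth. For suitable $C$ and $L$, the inequalities
\begin{equation}\label{almost}
\rho_i(v,t)\le C\varphi(v,t),\qquad f(v+\xi,t)\ge e^{-L|\xi|}f(v,t)
\end{equation}
hold at depth $0$, at depth $\kappa/2$, and at time $0$. By \eqref{mean}, applied with the same $\zeta$ to $Y$ and $Y+\xi$, they hold at all depths up to $\kappa/2$. Taking $\xi=-ze_j$ gives (b) at these depths. At greater depths (b) follows from (a).

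\smallskip
\emph{Step 2: $\varphi(v,t_0)/\omega(v)\to0$ uniformly as $d\to0$.} For $v$ on the plane $\ell_{ij}(v-p(t_0))=0$, let $E_j$ be the event that $\ell_{ij}(Y_\sigma-p(t_0-\sigma))\ge0$ for all $\sigma\le t_0$. This event does not depend on $v$. By the Cauchy--Schwarz inequality it is enough to show that $\PP(E_j)=0$ for each $j\neq i$. Suppose that $\PP(E_j)>0$.

Start $Y$ at a point $v^*$ in the relative interior of the $j$th face, and set
$$
\Xi=g(Y_{t_0})\,1\{D_\sigma\ge0\hbox{ for all }\sigma\le t_0\}.
$$
Replacing $>$ by $\ge$ in the definition of $\varphi(\cdot,t)$ changes it only on a null set, because for fixed $B$ and fixed other coordinates only one value of $v_i$ is affected. Hence, in the filtration of $B$,
$$
\E[\Xi\mid\mathcal F_s]=1\{D\ge0\hbox{ on }[0,s]\}\,\varphi(Y_s,t_0-s)\le\rho_i(Y_s,t_0-s).
$$
On $E_j$ the indicator equals $1$ for small $s$, so $\E\Xi>0$. By Blumenthal's law, $\E[\Xi\mid\mathcal F_s]\to\E\Xi$ in $L^2$ as $s\to0$. Shifting $B_s$ by $-y\sqrt s\,e_i$ introduces a likelihood ratio whose $L^2$ norm does not depend on $s$. Therefore
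$$
\liminf_{s\to0}\E\rho_i(v^*-y\sqrt s\,e_i+B_s,\,t_0-s)\ge\E\Xi>0\qquad\hbox{for every }y>0.
$$
An agent who holds $i$ at time $t_0-s$, and is outside the cell at time $t_0$, has traded in between. The mass of such agents is at least
$$
\sqrt s\int dv^*\int_0^\infty\E\rho_i(v^*-y\sqrt s\,e_i+B_s,\,t_0-s)\,dy,
$$
where $dv^*$ is Lebesgue measure in the coordinates other than the $i$th. By Fatou's lemma the double integral tends to infinity. This contradicts Lemma \ref{volume}.

\smallskip
\emph{Step 3: proof of {\rm(c)}.} Continuity follows from Step 2 and \eqref{almost}. Pr\'ekopa's theorem \cite{Pre} states that marginals of log-concave functions are log-concave. The function $g$ is log-concave and the cell is convex. Applying the theorem with the constraint $D_\sigma\ge0$ imposed at finitely many times, and passing to the limit, we find that $\varphi(\cdot,t_0)$ agrees on $\{0<d<\kappa\}$ with a log-concave function. For small $d$, therefore,
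$$
\partial_i\log\varphi(v,t_0)\ge\frac2\kappa\log\frac{\varphi(v+(\kappa/2-d)e_i,t_0)}{\varphi(v,t_0)}.
$$
By Step 2 the right side tends to infinity uniformly as $d\to0$. On the other hand, \eqref{almost} gives $\partial_i\hat\rho\ge-L\rho_i$ and $\varphi\ge\rho_i/C$. Thus $\partial_i\rho_i\ge\rho_i$ for $0<d\le4r$, if $r$ is small.
\end{proof}

We now compare the two solutions. Shift time and valuations so that $t_0=0$ and $p(0)=q(0)=0$, and let $\rho_i$ denote the common densities at this time. Put $u=p-q$ and $\e=r/100$. Take $T$ so small that all differences $p_j-p_i$ and $q_j-q_i$ are bounded by $\e$ on $[0,T]$. We shall decrease $T$ further, and \emph{all constants below are independent of $T$}.

Place two copies of an agent, with the same valuations, in the two markets. A \emph{round} starts at a time $s$ when both copies hold the same good $i$ and $V_s=v$. For $j\ne i$ define
$$
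Z_j^p=-\ell_{ij}(V-p),\qquad M_j^p(t)=\max_{[s,t]}Z_j^p,\qquad M^p=\max_{j\ne i}M_j^p .
$$
The $p$-copy first trades at the first zero $\tau^p$ of $M^p$, and takes a good $J^p$. The same notation is used for $q$. Set
$$
\begin{array}{lll}
w^p=(u_{J^p}-u_i)(\tau^p),\quad&\Delta^p=M^q(\tau^p),\quad&R^p=\Delta^p-w^p,\\[3pt]
w^q=(u_{J^q}-u_i)(\tau^q),&\Delta^q=M^p(\tau^q),&R^q=\Delta^q+w^q,
\end{array}
$$
where each row is replaced by zeros if its trading time exceeds $T$. Since $Z_j^q-Z_j^p=u_j-u_i$, we have $w^p=Z^q_{J^p}(\tau^p)$ and $w^q=-Z^p_{J^q}(\tau^q)$ when the trades occur. Hence
$$
0\le R^p,R^q\le4\e,\qquad|\Delta^p|,|\Delta^q|\le2\e .
$$

A round is \emph{bad} if it is of one of three kinds:
\begin{itemize}
\item \emph{pending}: exactly one copy trades by time $T$;
\item \emph{split}: both copies trade by time $T$, and $J^p\ne J^q$;
\item \emph{wandering}: one copy trades to $j$, and afterwards $\ell_{ij}(V)$ reaches $\kappa/2$ by time $T$, before the other copy has traded.
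\end{itemize}
Let $Q=|M^p(T)-M^q(T)|$ if the round is pending, and $Q=0$ otherwise. Define
$$
G_i(v,s)=\E_{v,s}[w^q-w^p],\qquad\beta_i(v,s)=\PP_{v,s}(\hbox{the round is bad}),
$$
$$
H_i(v,s)=\E_{v,s}\big[R^p+R^q+Q+(\Delta^p)^2+(\Delta^q)^2\big],
$$
and
$$
\cH=\sum_i\int\rho_i(v)H_i(v,0)\,dv,\qquad\bar\beta=\sum_i\int\rho_i(v)\beta_i(v,0)\,dv .
$$
We will show that Kirchhoff's law forces $\cH=0$.

\begin{lemma}\label{identity}
Fix the increments of $V$ and all coordinates of $v$ except $v_i$. Let $g$ be continuous. Assume either that $s=0$ and $g$ vanishes on $\{d_i\le0\}$, or that $g$ vanishes on $\{d_i\le4\e\}$. Put $b(v,\Delta)=\int_0^\Delta[g(v+ze_i)-g(v)]\,dz$. Then
$$
\int g\,(w^q-w^p)\,dv_i=\int g\,\big(R^p+R^q+\tfrac12Q\big)\,dv_i+\frac12\int\big[b(v,\Delta^p)+b(v,\Delta^q)\big]\,dv_i .
$$
\end{lemma}

\begin{proof}
Regard $g$ as a function of $x=v_i$, with primitive $\Phi$. The functions $X=x+M^p$ and $Y=x+M^q$ are continuous, nondecreasing and independent of $x$. The time $\tau^p$ is the first time at which $X$ reaches $x$, and then $\Delta^p=Y-X$. The same holds for $q$ with $X$ and $Y$ exchanged. Changing variables,
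$$
-\int g\,(\Delta^p+\Delta^q)\,dx=\int_s^T(X-Y)\,\big(g(X)\,dX-g(Y)\,dY\big).
$$
By the chain rule, the differential on the right equals
\begin{align*}
\tfrac12\,d\big[(X-Y)(\Phi(X)-\Phi(Y))\big]&+\tfrac12\big[\Phi(Y)-\Phi(X)-g(X)(Y-X)\big]dX\\
&+\tfrac12\big[\Phi(X)-\Phi(Y)-g(Y)(X-Y)\big]dY .
\end{align*}
Changing variables back, the last two terms give the integrals of $b$. The product in the first term vanishes at time $s$. At time $T$ it equals $\int gQ\,dx$, because the round is pending exactly when $x$ lies between $X(T)$ and $Y(T)$. Finally, $w^q-w^p=R^p+R^q-\Delta^p-\Delta^q$.
\end{proof}

The right side of the identity is nonnegative when $g\ge0$ increases in $v_i$. By Lemma \ref{hopf}, $\rho_i$ has this property near the boundary. The next lemma shows that rounds which start deeper are negligible. For a function $F$ attached to the good $i$, put
$$
\|F\|=\int\omega(v')\,\sup\big\{|F(v,s)|:\ s\le T,\ |v-v'|<1,\ d_i(v)\ge r\big\}\,dv' ,
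$$
the supremum of the empty set being $0$.

\begin{lemma}\label{deep}
We have $\|G_i\|+\|H_i\|\le CT\cH$ and $\|\beta_i\|\le CT\bar\beta$. Moreover, in either market,
\begin{equation}\label{arrivals}
\E\sum_{\tau}|F(V_\tau,\tau)|\le C\|F\|,
\end{equation}
where the sum is over the times $\tau\in(0,T]$ of trades into good $i$.
\end{lemma}

\begin{proof}
Until $V$ enters $\{d_i\le4\e\}$, all the $Z_j^p$ and $Z_j^q$ are below $-3\e$. That part of the path has no effect on the random variables defining $G_i$, $H_i$ and $\beta_i$. So each of these bounded functions $F$, extended by zero for $s\ge T$, solves $F_s+\cL F=0$ in $\{d_i>4\e\}$.

Let $\chi$ be smooth with bounded derivatives, equal to $0$ on $\{d_i\le r/3\}$ and to $1$ on $\{d_i\ge r/2\}$. Apply Duhamel's formula to $\chi F$ and integrate by parts. For $d_i(v)\ge r$ we obtain
$$
F(v,s)=\int_s^T\!\!\int k(v,v',s'-s)\,F(v',s')\,dv'\,ds',
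$$
where $k$ is supported in $r/3\le d_i(v')\le r/2$. This support is at a fixed distance from $v$, so $|k|+|\nabla_{v'}k|\le Ce^{-|v-v'|^2}$ for small $T$.

Put $\Omega=\{r/4<d_i<3r/4\}$. Lemma \ref{identity}, with $g=k(v,\cdot,s'-s)$, gives
$$
\Big|\int k\,G_i(v',s')\,dv'\Big|\le C\int_\Omega e^{-|v-v'|^2/2}H_i(v',s')\,dv' .
$$
Consequently
$$
\|G_i\|+\|H_i\|\le C\int_0^T\!\!\int_\Omega\omega H_i,\qquad\|\beta_i\|\le C\int_0^T\!\!\int_\Omega\omega\beta_i .
$$
For $F=H_i$ or $F=\beta_i$, the process $F(V_s,s)$ is a nonnegative martingale while $d_i(V)>4\e$. Keep only the paths which end in $\Omega$ at time $s$ and stay within $r/16$ of their endpoint. This gives
$$
\int_\Omega\omega F(\cdot,s)\le C\int_{\{d_i>r/8\}}\omega F(\cdot,0)\le C\int\rho_iF(\cdot,0),
$$
and the first two claims follow.

After any trade, with conditional probability at least $1/2$, $V$ stays within $\kappa/4$ of its position until time $T$. In that case the trade is the agent's last. So the expected number of trades with $|V_\tau-v'|<1$ is at most $2\PP(|V_T-v'|<2)\le C\omega(v')$. Trades into $i$ land in $\{d_i\ge r\}$, and \eqref{arrivals} follows.
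\end{proof}

\begin{lemma}\label{face}
Let $\tau_j$ be the first zero of $Z_j^p$, the other faces being ignored, and let
$$
\Psi_{ij}=\sup\big\{\E_{v,s}[(u_j-u_i)^2(\tau_j);\,\tau_j\le T]:\ s\le T,\ \ell_{ij}(v)\ge\kappa/3\big\}.
$$
Then $\Psi_{ij}\le CT\cH$. Consequently $\E_{v,s}|w^p|\le C(T\cH)^{1/2}$ whenever $d_i(v)\ge\kappa/3$. The same holds with $q$ in place of $p$.
\end{lemma}

\begin{proof}
The expectation involves only the one-dimensional Brownian motion $\ell_{ij}(V)$. By the strong Markov property we may restrict the supremum to $\ell_{ij}(v)=\kappa/3$. For small $T$, the paths on which $\ell_{ij}(V)$ reaches $\kappa$ before $\tau_j\wedge T$ have probability at most $1/2$. They contribute at most $\Psi_{ij}/2$. On the other paths, $\ell_{ij}(V)$ stays bounded up to $\tau_j\wedge T$.

Each increment of $\ell_{ik}(V)$ is a fixed multiple of the increment of $\ell_{ij}(V)$, plus the increment of a Brownian motion independent of $\ell_{ij}(V)$. Fix $v^*$ with $\ell_{ij}(v^*)=\kappa/3$ and with all the other $\ell_{ik}(v^*)$ large. Given any of the remaining paths of $\ell_{ij}(V)$, no other face is reached before $\tau_j\wedge T$ with probability at least $1/2$. Since $(w^p)^2\le2(\Delta^p)^2+2R^p$, we get
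$$
\Psi_{ij}\le4\sup_s\E_{v^*,s}(w^p)^2\le8\sup_sH_i(v^*,s)\le C\|H_i\|\le CT\cH .
$$
The second claim follows from $\E_{v,s}(w^p)^2\le\sum_j\Psi_{ij}$.
\end{proof}

\begin{lemma}\label{bad}
$\bar\beta\le C\cH^{1/2}$.
\end{lemma}

\begin{proof}
Start the round at time $0$ with the law $(\rho_i)$, and let $\eta>0$.

\emph{Pending rounds.} Here $|M^p(T)|\le Q$. With everything else fixed, the condition $|M^p(T)|\le\eta$ confines $v_i$ to an interval of length $2\eta$. Thus $\PP(\hbox{pending})\le\cH/\eta+C\eta$.

\emph{Split rounds.} By symmetry we may consider the event $\tau^p\le\tau^q\le T$, $J^p=j\ne J^q$. Fix everything except $v_j$. Let $\tau'$ be the first time the $q$-copy reaches a face other than the $j$th, and let $w'$ be the corresponding value of $w^q$. Neither depends on $v_j$.

On the half-line $I=\{v_j:M_j^q(\tau')<0\}$ we have $\tau^q=\tau'$ and $w^q=w'$. On our event, $v_j\in I$ by Lemma \ref{generic}, and
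$$
0\le M_j^p(\tau')\le\Delta^q=R^q-w'.
$$
Now $M_j^p(\tau')-v_j$ does not depend on $v_j$. So if $R^q\le\eta$, then $v_j$ is confined to a subinterval of $I$ of length at most $\eta+|w'|$. By Lemma \ref{hopf}(b), $\rho_i\le C\int_I\rho_i\,dv_j$ on $I$. Integrating over the fixed variables, the probability of the event is at most
$$
\cH/\eta+C\eta+C\E|w^q|\le\cH/\eta+C\eta+C\cH^{1/2}.
$$

\emph{Wandering rounds.} Once $\ell_{ij}(V)=\kappa/2$, it stays above $\e$ until time $T$ with conditional probability at least $1/2$. The round is then pending or split. Hence $\PP(\hbox{wandering})\le2\PP(\hbox{pending or split})$.

Optimizing in $\eta$ finishes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{short}.}
Let $\mathcal W^p$ be the sum of $(u_j-u_i)(t)$ over all trades $i\to j$ of the $p$-copy at times $t\in(0,T]$. Define $\mathcal W^q$ in the same way. Both solutions satisfy \eqref{kirchhoff}, so
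\begin{equation}\label{zero}
\E\mathcal W^p=\E\mathcal W^q=0 .
\end{equation}

Start a round at time $0$. Suppose one copy has traded to $j$ and the other has not yet traded. As long as $\ell_{ij}(V)\le\kappa/2$, \eqref{landing} gives $d_j(V)\ge\kappa/3$, so the first copy cannot trade again. Hence, if both copies trade and the round is not bad, they hold the same good at time $\tau^p\vee\tau^q$. We then start a new round. Otherwise we stop. The difference $\mathcal W^q-\mathcal W^p$ splits into three parts.

\smallskip
\emph{The first round.} Let $g=\chi(d_i)\rho_i$, where $\chi$ is a smooth cutoff equal to $1$ below $2r$ and to $0$ above $3r$. Where $d_i<r$, Lemma \ref{hopf}(c) gives
$$
b(v,\Delta)\ge g(v)(e^\Delta-1-\Delta)\ge\tfrac14g(v)\Delta^2\qquad(|\Delta|\le2\e).
$$
Where $d_i\ge r$, Lemma \ref{hopf}(a) gives $|b|\le C\omega\Delta^2$. The function $\rho_i-g$ is supported in $\{d_i\ge r\}$. By Lemmas \ref{identity} and \ref{deep},
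$$
\sum_i\int\rho_iG_i(\cdot,0)\ge\frac18\cH-C\sum_i\big(\|H_i\|+\|G_i\|\big)\ge\Big(\frac18-CT\Big)\cH .
$$

\emph{Later rounds.} Each of these starts at a trade in one of the two markets. By the strong Markov property and \eqref{arrivals}, their total expected contribution is at most $C\sum_i\|G_i\|\le CT\cH$ in absolute value.

\smallskip
\emph{Trades left over after a bad round.} By \eqref{arrivals} and Lemmas \ref{deep} and \ref{bad}, a bad round occurs with probability at most $\bar\beta+C\sum_i\|\beta_i\|\le C\cH^{1/2}$.

Consider the stopping time at which the round is first seen to be bad. A copy which has already traded in this round has not traded again, and has $d_j(V)\ge\kappa/3$, where $j$ is its current good. A copy which has not yet traded will satisfy the same bound right after its first trade.

From any such position, another trade occurs by time $T$ with probability at most $1/2$, and it leads to a position of the same kind. By Lemma \ref{face}, the leftover trades of each copy therefore have conditional expected absolute contribution at most $C(T\cH)^{1/2}$. So this part contributes at most $C\sqrt T\,\cH$ in absolute value.

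\smallskip
Combining the three parts with \eqref{zero}, we obtain
$$
0\ge\Big(\frac18-CT-C\sqrt T\Big)\cH .
$$
Hence $\cH=0$ for small $T$, and so $\Psi_{ij}=0$ for all $i\ne j$. By the tube estimate, $\tau_j$ falls in any given subinterval of $(0,T)$ with positive probability. Thus the continuous function $u_j-u_i$ vanishes on $[0,T]$. Since prices are normalized, $u=0$ on $[0,T]$. \qed

\section{A bound on the flux in the finite market}

We first check that the finite market is well defined. The supporting prices are the solutions of
$$
q_j-q_i\ge\max\{V^k_j-V_i^k-a_{ij}:\ \hbox{agent }k\hbox{ holds }i\},\qquad i\ne j.
$$
Such a system of difference inequalities is solvable exactly when no cycle has positive surplus. This is the finite form of cyclical monotonicity \cite{Roc}. Initially $p_I$ is a supporting price. If a cycle has zero surplus, then any supporting price gives equality for each of its members. By \eqref{landing}, that price still supports the allocation after the exchange. Thus $\Gamma^N(t)$ is never empty, and each trade $i\to j$ at time $t$ has $\ell_{ij}(V_t^k-q)=0$ for some $q\in\Gamma^N(t)$.

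Exchanges do not accumulate. Consider an interval on which every coordinate of every $V^k$ moves by less than $\kappa/4$. Each exchange in this interval strictly increases the total value of the holdings, measured with the valuations at the left endpoint. There are only finitely many allocations, so there are only finitely many such exchanges.

Fix $T<\infty$, and put
$$
W_t^{k,N}=\sum_i\int_0^t1\{S^{k,N}_{s-}=i\}\,dV^k_i(s).
$$
Almost surely the following three statements hold.
\begin{itemize}
\item[(a)] The empirical law of the pairs $(S_0^k,V^k)$, $k\le N$, converges weakly on path space to the law of $(S_0,V)$.
\item[(b)] The averages $N^{-1}\sum_{k\le N}\sup_{t\le T}(|V_t^k|^2+|W_t^{k,N}|^2)$ are bounded.
\item[(c)] There is $K$ such that $|q|\le K$ for all $q\in\Gamma^N(t)$, all $t\le T$ and all large $N$.
\end{itemize}

Statement (a), and the part of (b) concerning $V^k$, are the law of large numbers. For each $N$, the $W^{k,N}$ are orthogonal continuous martingales whose brackets grow at rates bounded above and below. By Knight's theorem \cite[Ch.~V]{RY} they are time changes of independent Brownian motions. A fourth moment bound and the Borel--Cantelli lemma then give (b).

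For (c), note that the fraction of agents holding $i$ is constant in time and tends to $m_i>0$. By (b), at every time some holder of $i$ has valuations in a fixed ball. This bounds each $q_j-q_i$ from below.

We now fix an outcome for which (a)--(c) hold. The next estimate says that very few trades take place at prices far from a recent one. It holds equally along subsequences.

\begin{proposition}\label{flux}
Let $0\le s_N\le t_N\le T$ with $s_N\to s$ and $t_N\to t$, and let $q^N\in\Gamma^N(s_N)$. To a trade $i\to j$ made with valuations $V$, attach the number
$$
y=V_j-V_i-a_{ij}-(q^N_j-q_i^N).
$$
For $0<\delta\le\kappa/12$, let $\theta_N$ be the fraction of agents who make a trade with $y\le-2\delta$ during $(s_N,t_N]$. Then
$$
\limsup_{N\to\infty}\theta_N\le C\delta^{-1}e^{-c\delta^2/(t-s)},
$$
where $c,C$ do not depend on $s,t,\delta$. The right side is read as $0$ if $s=t$.
\end{proposition}

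\begin{proof}
Put
$$
\gamma(y)=(y-\delta/n)^+-(-y-\delta)^+,
$$
so that $\gamma(y)\le y+\delta$. An exchange consists of at most $n$ trades, and its values of $y$ add up to zero. If one of them is below $-\delta$, then
$$
\sum(-y-\delta)^+\le\sum y^--\delta=\sum y^+-\delta\le\sum(y-\delta/n)^+ .
$$
So $\sum\gamma(y)\ge0$ for every exchange, and hence for the set of all trades in $(s_N,t_N]$.

We now group the same sum by agents. Call an agent \emph{fast} if some coordinate of its valuation moves by at least $\delta/2n$ from its value at $s_N$ during $[s_N,t_N]$. Call the other agents \emph{slow}. Consider an agent who makes $m\ge1$ trades $i_0\to\dots\to i_m$.

If the agent is slow and $m=1$, then $y\le\delta/n$, because $q^N$ supports the allocation at time $s_N$. So $\gamma(y)\le0$, and $\gamma(y)\le-\delta$ if $y\le-2\delta$.

If the agent is slow and $m\ge2$, we replace its valuations by those at time $s_N$, and the sum telescopes. Using the supporting property, and then \eqref{costs} for consecutive pairs of trades, we get
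$$
\sum y\le a_{i_0i_m}-\sum_la_{i_{l-1}i_l}+m\delta\le-\kappa\lfloor m/2\rfloor+m\delta .
$$
Therefore $\sum\gamma(y)\le-\kappa m/3+2m\delta\le-\delta$.

If agent $k$ is fast, we use the exact formula
$$
\sum y=\big(V^k_{t_N}-q^N\big)_{i_m}-\big(V^k_{s_N}-q^N\big)_{i_0}-\big(W^{k,N}_{t_N}-W^{k,N}_{s_N}\big)-\sum_la_{i_{l-1}i_l}.
$$
The last sum is at least $m\delta$, so
$$
\sum\gamma(y)\le2K+2\sup|V^k|+2\sup|W^{k,N}|.
$$

Let $\phi_N$ be the fraction of fast agents. Adding over all agents, and using (b) and the Cauchy--Schwarz inequality, we find $\delta(\theta_N-\phi_N)\le C\phi_N^{1/2}$. By (a) and the Gaussian tail bound, $\limsup\phi_N\le Ce^{-c\delta^2/(t-s)}$. The proposition follows.
\end{proof}

\section{Global-time existence of the solution}

We keep the outcome fixed in Section 3. By (c), every subsequence has a further subsequence along which the closures of the sets
$$
\{(t,q):\ t\le T,\ q\in\Gamma^N(t)\}
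$$
converge in the Hausdorff distance to a compact set $\Gamma$. Its sections $\Gamma(t)$ are nonempty, and $p_I\in\Gamma(0)$. There is a \emph{puddle} at time $t$ if $\Gamma(t)$ contains more than one point. We first show that a limit without puddles is a solution, and then that puddles cannot occur.

\subsection{Limits without puddles}

\begin{lemma}\label{limit}
If there are no puddles, then $\Gamma$ is the graph of a solution on $[0,T]$.
\end{lemma}

\begin{proof}
A compact graph is the graph of a continuous function $p$. Here $p(0)=p_I$, and the supporting prices converge to $p$ uniformly.

Say that a holding process $S'$ \emph{$\delta$-follows} a path $v(\cdot)$ if $d_{S'}(v-p)\ge-\delta$ at all times, and if it trades $i\to j$ only when $\ell_{ij}(v-p)\le\delta$. For each $\delta>0$ and all large $N$, every agent of the finite market $\delta$-follows its own path.

Fix $t$ and a path with the properties in Lemma \ref{generic}. We claim that, for small $\delta$, every $\delta$-follower with the same initial good holds $S_t^p$ at time $t$. Let $i\to j$ be the first trade of $S^p$, at a time $\tau<t$, and fix a short interval around $\tau$. For small $\delta$, a follower cannot trade before this interval, and within it can trade only to $j$. It must do so, since $\ell_{ij}(v-p)$ takes negative values in the interval. By \eqref{landing}, it cannot trade a second time there. Induction over the finitely many trades of $S^p$ proves the claim.

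Let $O_{i,\delta}$ be the interior of the set of pairs (initial good, path) all of whose $\delta$-followers hold $i$ at time $t$. A $\delta/2$-follower of a nearby path is a $\delta$-follower of the given path. So the claim shows that $\PP(O_{i,\delta})\to\PP(S_t^p=i)$ as $\delta\to0$.

For large $N$, every agent in $O_{i,\delta}$ holds $i$ at time $t$. By (a) and the portmanteau theorem, $m_i\ge\PP(O_{i,\delta})$. Hence $m_i\ge\PP(S^p_t=i)$ for every $i$. Both sides add up to $1$, so equality holds.
\end{proof}

\subsection{Exclusion of puddles}

The idea is that diffusion carries agents a short distance $\e$ into a puddle at a cost $e^{-C\e^2/(t-s)}$. These agents have to trade. But Proposition \ref{flux} allows only a fraction of order $e^{-c\delta^2/(t-s)}$ to do so, where $\delta$ is comparable to the width of the puddle.

\begin{proposition}\label{puddle}
There is no puddle at any time $t\in[0,T]$.
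\end{proposition}

\begin{proof}
Fix $i\ne j$ and let $b=\min_{q\in\Gamma(t)}(q_j-q_i)$. Choose $t_N\to t$ and $\tilde q^N\in\Gamma^N(t_N)$ with $\tilde q^N_j-\tilde q^N_i\to b$.

\medskip
\emph{Case 1: $t>0$.} It suffices to prove that
\begin{equation}\label{oneside}
\limsup_{s\uparrow t}\ \max_{q\in\Gamma(s)}(q_j-q_i)\le b .
\end{equation}
Indeed, \eqref{oneside} for the pairs $(i,j)$ and $(j,i)$ shows that $q_j-q_i$ is constant on $\Gamma(t)$.

Suppose that \eqref{oneside} fails. Then, for some $\delta\in(0,\kappa/12]$, there are times $s<t$ arbitrarily close to $t$ and prices $q\in\Gamma(s)$ with $q_j-q_i\ge b+4\delta$. For such a pair, choose $s_N\to s$ and $q^N\in\Gamma^N(s_N)$ with $q^N\to q$.

Let $0<\e\le\delta/25$. Since $\Gamma$ is compact, there is $t_1\in(0,t)$ with the following property: for large $N$, every supporting price $q'$ at a time in $[t_1,t]$ has $q'_j-q'_i>b-\e$. Put $t_2=(t_1+t)/2$, and consider only $s>\max(t_2,t-\e^2)$. Choose $v^*$ with
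$$
v^*_j-v^*_i-a_{ij}=b-4\e,\qquad v^*_k-v^*_i\le-2K-1\quad(k\ne i,j).
$$
Choose $z$ so large that any agent within $\e$ of $v^*+ze_i$ must hold good $i$. This is possible by (c). Consider the open set of paths $V$ such that:
\begin{itemize}
\item $V_{t_1}$ is within $\e$ of $v^*+ze_i$; on $[t_1,t_2]$, $V$ stays within $\e$ of the segment from $v^*+ze_i$ to $v^*$; and on $[t_2,s]$, $V$ stays within $\e$ of $v^*$;
\item on $[s,t]$, $V$ stays within $20\e$ of $v^*$, and $V_j-V_i-a_{ij}>b+\e$ at time $t$.
\end{itemize}
By the tube estimate, the first condition has probability at least $c(\e)>0$, independently of $s$. The second is met if $V$ then follows, within $\e$, a straight displacement by $8\e e_j$. By the Cameron--Martin formula, the whole set has probability at least $c(\e)e^{-C\e^2/(t-s)}$, with $C$ independent of $\e$.

All the conditions are strict, so for large $N$ they persist when $s,t$ are replaced by $s_N,t_N$. An agent with such a path holds $i$ at time $t_1$, and reaches no face up to time $s_N$. It cannot hold $i$ at time $t_N$, since $\tilde q^N$ is a supporting price. Its first trade after $s_N$ can only be $i\to j$, and for this trade
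$$
y\le(b+25\e)-(q_j^N-q_i^N)\le-2\delta .
$$
By (a), the portmanteau theorem and Proposition \ref{flux},
$$
c(\e)\,e^{-C\e^2/(t-s)}\le C\delta^{-1}e^{-c\delta^2/(t-s)} .
$$
Choose $\e$ so that $C\e^2<c\delta^2$ in the exponents, and let $s\uparrow t$. This is a contradiction.

\medskip
\emph{Case 2: $t=0$.} Suppose that $b\le(p_I)_j-(p_I)_i-4\delta$ for some $\delta\in(0,\kappa/12]$. By (i), a positive fraction of the agents start with good $i$ and with
$$
b+\delta/2<V_j-V_i-a_{ij}<b+\delta,\qquad V_k-V_i<-2K-1\quad(k\ne i,j).
$$
Since $t_N\to0$, all but a vanishing fraction of them satisfy these inequalities throughout $[0,t_N]$. These agents must trade $i\to j$ by time $t_N$. With $s_N=0$ and $q^N=p_I$, these trades have $y\le-2\delta$. This contradicts Proposition \ref{flux} with $s=t=0$.

Hence every $q\in\Gamma(0)$ satisfies $q_j-q_i\ge(p_I)_j-(p_I)_i$ for all $i\ne j$, and so $q=p_I$.
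\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Lemma \ref{limit} and Proposition \ref{puddle} give a solution on every interval $[0,T]$. By Theorem \ref{short}, two solutions cannot have a first time of separation. So the solution on $[0,T]$ is unique, and these solutions fit together on $[0,\infty)$. This proves (A).

Every subsequential limit $\Gamma$ is therefore the graph of the same deterministic function $p$, which gives the first assertion of (B). The second follows from Lemma \ref{generic} and the claim about $\delta$-followers in the proof of Lemma \ref{limit}.

For (C), let $\bar a=\max a_{ij}$. Every holder of $i$ lies in the cell of $i$, so
$$
m_i\le\PP\big((V_t-p(t))_i\ge\max_j(V_t-p(t))_j-\bar a\big).
$$
Since $V_t/\sqrt t$ converges in law to $B_1$, the vector $p(t)/\sqrt t$ stays bounded. Any limit point $\pi$ satisfies $m_i\le\PP(\arg\max_j(B_1-\pi)_j=i)$ for all $i$, and summing over $i$ gives equality.

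Suppose that $\pi'\ne\pi$ also had this property. The goods for which $\pi_i-\pi_i'$ is maximal form a proper subset. Since $B_1$ has full support, the total demand for these goods would be strictly smaller at $\pi$ than at $\pi'$, which is impossible. So the limit point is unique. \qed

\end{document}
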